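\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent{\em Proof\/}. }
\newcommand{\rem}{\noindent{\em Remark\/}. }
\newcommand{\done}{\hfill$\Box$\medskip}
\title{Double-Negation Elimination by a Single Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section*{Abstract}

This article gives a short proof of the theorem of Beeson, Veroff, and Wos on removing double negations from proofs by condensed detachment. The proof is one induction on the given derivation. It uses no second proof system and does not need arbitrary substitution instances of the axioms to be derivable. The key observation is that deleting every negation sign is compatible with condensed detachment. The theorem as originally printed needs two corrections, and we show by examples that neither can be dropped. Neither affects the assertion that double-negation-free theorems have double-negation-free proofs.

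\section{Origin of the Problem}

The theorem studied here arose from two questions, one raised by Fitelson and Wos \cite{fw} and the other by Ulrich \cite{ulrich}. Both ask when a formula with no subformula $n(n(t))$ can be proved by condensed detachment without deducing a formula that has one. Beeson, Veroff, and Wos answered with a general criterion \cite[Theorem 3]{bvw}. Suppose that a system L has double-negation-free proofs of three fixed formulas D1--D3 and of a set L* of companions of its axioms. The criterion asserts that L then admits {\em strong double-negation elimination}: if $B^*$ is obtained from a theorem $B$ by erasing selected double negations, then $B^*$ has a proof whose deduced steps contain no double negations except alphabetic variants of those in $B^*$.

Their proof, the only one we know, makes a round trip. It translates the derivation into a system with modus ponens and instances of axioms, erases double negations there, and translates back. For the return, every instance of an axiom must be derived by condensed detachment, and this is reduced to deriving every formula $i(\alpha,\alpha)$ from D1--D3 \cite[Lemmas 1--3]{bvw}. There is a gap at this point. The rule renames its premisses apart, so detaching $i(x,x)$ twice from D3 gives $i(i(x,y),i(x,y))$ and not $i(i(x,x),i(x,x))$. The latter formula need not be provable at all. The construction does work if renaming is made optional.

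We dispense with the round trip. Our induction specializes axioms only by means of formulas $\alpha$ without repeated variables. All the identifications of variables that are needed are then made by the inferences of the original derivation, as one sees by deleting the negation signs.

The printed statement cannot be proved literally, because it is false in two respects. Theorem \ref{main} differs from it only as follows.
\begin{enumerate}
\item If both $B^*$ and the axioms contain double negations, $B^*$ may be unprovable. We exclude that case.
\item If renaming is compulsory and $B^*$ contains a double negation with a repeated variable, such as $n(n(i(u,u)))$, the proof may be forced to contain a formula such as $n(n(i(x,y)))$. We allow this separation of variables and nothing more. If renaming is optional, as the earlier proof requires, we obtain the printed conclusion unchanged.
\end{enumerate}
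The counterexamples are in Section 5, which the proof does not use.

The idea of erasing double negations, the set L*, and the use of $i(\alpha,\alpha)$ to specialize an axiom are all taken from \cite{bvw}. Our Lemma \ref{identity} is the valid part of their Lemma 1, proved again here. Our Lemma \ref{lift} is the familiar lifting argument \cite{robinson,kalman}. That condensed detachment can miss substitution instances is known from the work of Hindley and Meredith on BCI and BCK \cite{hm}; see also \cite{mb,chv}. All references to \cite{bvw} are to the arXiv text, which we have not compared with the journal version.

\section{Formalism}

Formulas are built from variables with $i$ (implication) and $n$ (negation). Substitutions act on the right. An axiom or a deduced step may always be replaced by an alphabetic variant.

{\em Condensed detachment} renames a major premiss $i(p,q)$ and a minor premiss $r$ so that they share no variable, and yields $q\sigma$, where $\sigma$ is a most general unifier of $p$ and $r$. This is the sole rule of inference. When we say that {\em renaming is optional}, we mean that the premisses may also be unified as they stand. (Footnote 1 of \cite{bvw} treats such conventions as interchangeable.)

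The one result we quote is Robinson's unification theorem \cite{robinson}. Given two distinct unifiable formulas, descend through matching connectives to a place where they disagree. One formula has a variable $x$ there, and the other has some formula $t$. Substitute $t$ for $x$ in both, and repeat until they are equal. The process halts, and the product $\sigma$ of these substitutions is a most general unifier: every unifier has the form $\sigma\rho$.

A proof is {\em double-negation free} if none of its deduced steps contains a formula $n(n(t))$; axioms are exempt. The three fixed formulas are
\begin{eqnarray*}
\mbox{D1}&&i(x,x)\\
\mbox{D2}&&i(i(x,x),i(n(x),n(x)))\\
\mbox{D3}&&i(i(x,x),i(i(y,y),i(i(x,y),i(x,y)))).
\end{eqnarray*}
A member of L* is obtained from an axiom of L by choosing a possibly empty set of variables that occur negated in it, substituting $n(x)$ for each chosen $x$, and cancelling all double negations. Thus the axiom $i(i(n(x),x),x)$ contributes itself and $i(i(x,n(x)),n(x))$.

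For a set $S$ of double negations, the {\em erasure} $a^S$ is defined by $x^S=x$, $i(a,b)^S=i(a^S,b^S)$, and
\[
n(a)^S=\begin{cases}q^S&\mbox{if $n(a)=n(n(q))$ belongs to $S$,}\\ n(a^S)&\mbox{otherwise.}\end{cases}
\]
The formulas $B^*$ of \cite{bvw} are the erasures $B^S$.

We write $a\preceq b$ if $b$ is an instance of $a$ of the same length, that is, if $b$ arises from $a$ by substituting variables for variables. A formula is {\em linear} if no variable occurs in it twice. Every $b$ has a linear $\alpha\preceq b$, obtained by giving each occurrence of a variable its own name.

The {\em shadow} $a^\circ$ is the result of deleting every $n$ from $a$. If $b$ is an instance of $a$, then $b^\circ$ is an instance of $a^\circ$. Erasure does not change shadows, and a member of L* has the same shadow as the axiom it comes from.

\section{Condensed Detachment}

We need three facts about the rule. The second replaces the derivation of arbitrary instances.

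\begin{lemma}\label{lift}
If $M\preceq i(a,b)$ and $a$ is an instance of $N$, then condensed detachment applies to $M$ and $N$, and its result $C$ satisfies $C\preceq b$.
\end{lemma}

\pf We have $M=i(p,q)$ with $q\preceq b$. After renaming apart, one substitution takes $M$ to $i(a,b)$ and $N$ to $a$. It unifies $p$ and $N$, so it has the form $\sigma\rho$ with $\sigma$ most general. Then $C=q\sigma$ and $C\rho=b$. Substitution never shortens a formula, so $C$ has the common length of $q$ and $b$. \done

\begin{lemma}\label{shadow}
Let condensed detachment yield $C$ from $M,N$ and $C_1$ from $M_1,N_1$. If $M_1^\circ$ and $N_1^\circ$ are instances of $M^\circ$ and $N^\circ$, respectively, then $C_1^\circ$ is an instance of $C^\circ$.
\end{lemma}

\pf Write $M=i(p,q)$ and $C=q\sigma$, and let $\sigma_1$ be the unifier of the second inference. Since $M$ and $N$ share no variable, some $\theta$ satisfies $M^\circ\theta=(M_1\sigma_1)^\circ$ and $N^\circ\theta=(N_1\sigma_1)^\circ$. Put $h(t)=t^\circ\theta$. Then $h(p)=h(N)$ and $h(q)=C_1^\circ$.

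Compute $\sigma$ from $p$ and $N$ by Robinson's process. Equality of $h$-values survives the descent, because $h(i(a,b))=i(h(a),h(b))$ and $h(n(a))=h(a)$. Hence $h(x)=h(t)$ at the disagreement, and substituting $t$ for $x$ changes the $h$-value of no formula. The same therefore holds in every later round, and $C^\circ\theta=h(q\sigma)=h(q)=C_1^\circ$. \done

\begin{lemma}\label{identity}
Let D1--D3 have double-negation-free proofs in L. If $\alpha$ is linear, then $i(\alpha,\alpha)$ has a proof whose deduced steps contain no double negations except variants of those in $\alpha$. If renaming is optional, this holds for every $\alpha$.
\end{lemma}

\pf Use induction on $\alpha$. For a variable, take D1. For $\alpha=n(\beta)$, detach $i(\beta,\beta)$ from D2. For $\alpha=i(\beta,\gamma)$, detach $i(\beta,\beta)$ from D3 to get $i(i(y,y),i(i(\beta,y),i(\beta,y)))$ with $y$ new, and then detach $i(\gamma,\gamma)$. If $\alpha$ is linear, $\beta$ and $\gamma$ share no variable, so this last step requires no renaming. If renaming is optional, we omit it. \done

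\section{The Main Theorem}

\begin{theorem}\label{main}
Let D1--D3 and all members of L* have double-negation-free proofs in L. Let $B^*=B^S$ be an erasure of a theorem $B$ of L, and assume that the axioms of L are double-negation free or that $B^*$ is.

(i) $B^*$ has a proof in L in which each double negation $d$ occurring in a deduced step satisfies $d\preceq d'$ for some subformula $d'$ of $B^*$.

(ii) If renaming is optional, $B^*$ has a proof in which each such $d$ is an alphabetic variant of a subformula of $B^*$.
\end{theorem}

\rem If $d\preceq d'$ and $d'$ is linear, then $d$ is a variant of $d'$. So (i) already gives the conclusion printed in \cite{bvw} whenever no double negation in $B^*$ repeats a variable. In particular, a double-negation-free $B^*$ has a double-negation-free proof.

\medskip
\pf Let $T$ be the set of all double negations that do not occur in $B^*$, and put $v(a)=(a^S)^T$. Call two formulas {\em neighbors} if one is the negation of the other. The map $v$ has two properties.
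\begin{enumerate}
\item[(a)] $v(i(a,b))=i(v(a),v(b))$, and $v(n(a))$ is a neighbor of $v(a)$.
\item[(b)] $v(B)=B^*$, and every double negation in any $v(a)$ occurs in $B^*$.
\end{enumerate}
For (a), it suffices that each erasure commute with $i$, which it does, and take neighbors to neighbors. The image of $n(a)$ is the negation of the image of $a$ unless $n(a)=n(n(q))$ is erased. In that case $n(a)$ and $a$ have the images of $q$ and $n(q)$, which are neighbors by induction on length. For (b), erasing $T$ fixes each subformula of $B^*$, cancels any other double negation that it meets, and creates none when it passes a negated variable or a negated implication.

Call a proof {\em good} if its deduced steps are as in (i). By (b), any formula $C\preceq v(a)$ is allowed in a good proof. We establish the following claim by induction on the proof of $A$.
\begin{quote}
For each theorem $A$ of L and each substitution $\tau$, some formula $C$ with a good proof satisfies $C\preceq v(A\tau)$ and has a shadow that is an instance of $A^\circ$.
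\end{quote}
Write $b=v(A\tau)$.

{\em Case 1, $A$ is an axiom.} We may suppose that $A$ is double-negation free. Otherwise $B^*$ is, so $v$ cancels all double negations, and cancelling those of $A$ beforehand changes neither $b$ nor $A^\circ$ and adds nothing to L*.

For each variable $x$ of $A$, the formulas $u=v(x\tau)$ and $u'=v(n(x)\tau)$ are neighbors. If $n(x)$ occurs in $A$ and $u=n(u')$, interchange $x$ and $n(x)$ throughout $A$ and put $x\rho=u'$. Otherwise put $x\rho=u$. This turns $A$ into a member $A'$ of L*, and $A'\rho=b$. Indeed, $A$ is built from formulas $x$ and $n(x)$ by the operations $i(\cdot,\cdot)$ and $n(i(\cdot,\cdot))$. On $x$ and $n(x)$ the required values $u$ and $u'$ are obtained by construction. By (a), $v$ commutes with both operations, since the only neighbor of an implication is its negation.

Choose a linear $\alpha\preceq b$. The formula $i(\alpha,\alpha)\preceq i(b,b)$ has a good proof by Lemma \ref{identity}, and $A'$ has one by hypothesis. By Lemma \ref{lift}, detaching $A'$ from $i(\alpha,\alpha)$ gives some $C\preceq b$. This $C$ is an instance of $A'$, so $C^\circ$ is an instance of $A^\circ$.

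{\em Case 2, $A=q\sigma$ is inferred from $M=i(p,q)$ and $N$.} Put $a=v(p\sigma\tau)=v(N\sigma\tau)$. The induction hypothesis, applied with $\sigma\tau$, gives good proofs of formulas $M_1\preceq i(a,b)$ and $N_1\preceq a$ whose shadows are instances of $M^\circ$ and $N^\circ$. Detaching $N_1$ from $M_1$ gives some $C\preceq b$ by Lemma \ref{lift}, and $C^\circ$ is an instance of $A^\circ$ by Lemma \ref{shadow}. The claim follows.

Now take $A=B$ and let $\tau$ be the identity. Then $C\preceq B^*$, while $C^\circ$ is an instance of $B^\circ=(B^*)^\circ$. The shadows of $C$ and $B^*$ are thus instances of each other, so $C$ and $B^*$ have equally many distinct variables. The substitution of variables for variables that takes $C$ to $B^*$ is therefore one-to-one, and $C$ is a variant of $B^*$. This proves (i).

For (ii), the same induction shows that $b$ itself has a proof as in (ii), and shadows are not needed. In Case 1 take $\alpha=b$, as Lemma \ref{identity} now permits. The result $C\preceq b$ is then also an instance of $b$, hence a variant of it. In Case 2 detach $a$ from $i(a,b)$ without renaming. \done

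\rem Sections 6 and 7 of \cite{bvw} list double-negation-free derivations of D1--D3 and L* for {\L}ukasiewicz's three-axiom system and for his infinite-valued logic. Theorem \ref{main} therefore applies to both, and the answer given there to Ulrich's question stands.

\section{Two Limiting Examples}

We now show that both corrections are necessary. Call a substitution {\em linear} if its values are linear formulas no two of which share a variable, and call the result of applying it a {\em linear instance}. A linear instance of a linear instance is again one.

\begin{lemma}\label{linear}
Let renaming be compulsory. If condensed detachment yields $C$ from linear instances of $M=i(p,q)$ and $N$, then it applies to $M$ and $N$, and $C$ is a linear instance of the result.
\end{lemma}

\pf With $M$ and $N$ renamed apart, the premisses are $M\lambda$ and $N\lambda$ for a single linear $\lambda$. Let $\theta$ be the most general unifier of $p\lambda$ and $N\lambda$. Then $\lambda\theta=\sigma\kappa$, where $\sigma$ is a most general unifier of $p$ and $N$, and $C=q\sigma\kappa$. We show that $\kappa$ is linear on the variables of $M\sigma$ and $N\sigma$.

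Obtain a linear $\kappa'$ from $\kappa$ by giving each occurrence of a variable in its values a separate name. For each variable $x$ of $M$ or $N$, the formulas $x\sigma\kappa'$ and $x\lambda\theta$ differ only in which variables stand at their leaves. Since $\lambda$ is linear, it follows that $\sigma\kappa'=\lambda\theta'$ for some $\theta'$. This $\theta'$ unifies $p\lambda$ and $N\lambda$, so $\theta'=\theta\rho$ for some $\rho$, whence $\kappa'=\kappa\rho$. A repeated variable in the values of $\kappa$ would then give one in those of $\kappa'$. \done

We use the abbreviations
\[
\langle a,b\rangle=n(i(i(a,a),n(i(b,b)))),\qquad [b]=n(i(\langle b,b\rangle,n(i(b,b)))).
\]
Both are tautologies and both are negations. A formula $\langle a,b\rangle$ never unifies with a formula $[c]$, and two brackets of the same kind unify exactly as their entries do. We write $n^k$ for $k$ successive negations.

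\medskip
\noindent{\em Example 1: variables may have to be separated.} Let renaming be compulsory, and let L have the axioms D1--D3 and
\begin{eqnarray*}
\mbox{D2}'&&i(i(n(x),n(x)),i(x,x))\\
\mbox{E1}&&\langle x,x\rangle\\
\mbox{E2}&&i(\langle x,y\rangle,\langle x,n(y)\rangle)\\
\mbox{E3}&&i(\langle x,n(y)\rangle,\langle x,y\rangle)\\
\mbox{E4}&&i(\langle i(x,x),y\rangle,[y]).
\end{eqnarray*}
These are double-negation-free tautologies, and L* consists of exactly these axioms. The hypotheses of Theorem \ref{main} therefore hold.

Let $\Sigma$ consist of the axioms, the formula $\mbox{D3}'=i(i(y,y),i(i(x,y),i(x,y)))$, and all formulas $\langle n^j(x),n^k(x)\rangle$ and $[n^k(i(x,x))]$ with $j,k\ge0$. The possible inferences between members of $\Sigma$ are as follows.
\begin{itemize}
\item The major premiss D1 returns the minor premiss.
\item The major premisses D2, D2$'$, D3, and D3$'$ accept only D1, since no other member of $\Sigma$ unifies with a formula $i(t,t)$. The results are $i(n(x),n(x))$, D1, D3$'$, and $i(i(x,y),i(x,y))$, respectively.
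\item E2 and E3 accept only the formulas $\langle n^j(x),n^k(x)\rangle$ and return formulas of the same kind.
\item E4 accepts only $\langle x,n^k(x)\rangle$ and returns $[n^k(i(x,x))]$.
\end{itemize}
By Lemma \ref{linear}, every theorem of L is a linear instance of a member of $\Sigma$. In particular $i(i(x,x),i(x,x))$ is not a theorem, so Lemma 1 and Theorem 2 of \cite{bvw} fail under compulsory renaming.

The formula $B=[n(n(i(x,x)))]$ follows from E1 by two uses of E2 and one of E4. Its only double negation is $n(n(i(x,x)))$. In any proof of $B$, consider the first line that is a linear instance of $B$. It is not an axiom. By Lemma \ref{linear} and the list above, its minor premiss is a linear instance of $B$ or of $\langle x,n(n(x))\rangle$, and the choice of the line excludes the former. So the proof has a deduced step $\langle\alpha,n(n(\alpha))\rangle$ with $\alpha$ linear, and $n(n(\alpha))$ is not a variant of $n(n(i(x,x)))$. The printed conclusion thus fails even for $B^*=B$.

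\medskip
\noindent{\em Example 2: double negations in both the axioms and $B^*$.} Let L have the axioms D1--D3, D2$'$, $[i(x,y)]$, and $B=[n^4(i(x,y))]$. Every member of L* is an axiom, so the printed hypotheses hold. The first two items of the list above describe all inferences among these axioms and D3$'$. Their instances therefore form a set closed under substitution and modus ponens, and this set contains every theorem under either renaming convention. Erasing $S=\{n^4(i(x,y))\}$ from $B$ gives $B^*=[n(n(i(x,y)))]$. This is an instance of none of those formulas, so $B^*$ has no proof at all.

\begin{thebibliography}{9}

\bibitem{bvw} M. Beeson, R. Veroff, and L. Wos, Double-negation elimination in some propositional logics, arXiv:cs/0301026 (2003); journal version, {\em Studia Logica} 80 (2005), 195--234.

\bibitem{chv} K. Chvalovsk\'y, Note on D-completeness and prelinearity, {\em Bulletin of the Section of Logic} 42 (2013), 111--118.

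\bibitem{fw} B. Fitelson and L. Wos, Finding missing proofs with automated reasoning, {\em Studia Logica} 68 (2001), 329--356.

\bibitem{hm} J. R. Hindley and D. Meredith, Principal type-schemes and condensed detachment, {\em Journal of Symbolic Logic} 55 (1990), 90--105.

\bibitem{kalman} J. A. Kalman, Condensed detachment as a rule of inference, {\em Studia Logica} 42 (1983), 443--451.

\bibitem{mb} N. D. Megill and M. W. Bunder, Weaker D-complete logics, {\em Logic Journal of the IGPL} 4 (1996), 215--225.

\bibitem{robinson} J. A. Robinson, A machine-oriented logic based on the resolution principle, {\em Journal of the ACM} 12 (1965), 23--41.

\bibitem{ulrich} D. Ulrich, A legacy recalled and a tradition continued, {\em Journal of Automated Reasoning} 27 (2001), 97--122.

\end{thebibliography}
\end{document}
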